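\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{classificationtheorem*}{Classification Theorem}
\newtheorem*{technicallemma1*}{Technical Lemma 1}
\newtheorem*{technicallemma2*}{Technical Lemma 2}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gm}{\mathbb{G}_m}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
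\DeclareMathOperator{\lct}{lct}

\title[Fano threefolds of rank $2$ and degree $28$]{K-polystable Fano threefolds of rank $2$ and degree $28$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{We work over the complex numbers.}

\begin{document}

\begin{abstract}
Malbon determined which smooth Fano threefolds of Picard rank 2 and degree 28 are K-polystable. We give a short proof of his theorem that uses neither flags nor Zariski decompositions. Inversion of symmetric matrices reduces the problem to invariant Picard rank one, where Corti's inequality and a convexity estimate suffice.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

A smooth Fano variety carries a K\"ahler--Einstein metric exactly when it is K-polystable, and the same condition selects the points of the moduli spaces of Fano varieties (see \cite{Xu}). In dimension three there are 105 deformation families, and one would like to know the K-polystable members of each \cite{Book}.

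This paper concerns family 2.21 of Mori and Mukai \cite{MoriMukai}. Fix a rational normal quartic curve $C_4\subset\P^4$. The members of the family are the blow-ups $\pi\colon X\to Q$ along $C_4$ of the smooth quadrics $Q\supset C_4$. They are the smooth Fano threefolds of Picard rank 2 with $(-K_X)^3=28$. The group $\mathrm{SL}_2(\C)$ acts, through $\Aut(\P^4,C_4)\cong\mathrm{PGL}_2(\C)$, on the $\P^5$ of quadrics through $C_4$. The following statement was conjectured in \cite[\S~7.3]{Book} and proved by Malbon.

\begin{theorem}[\cite{Malbon}]
\label{theorem:GIT}
If $Q$ is GIT-polystable for this action, then $X$ is K-polystable. Otherwise $X$ is strictly K-semistable.
\end{theorem}

\begin{remark}
The K-polystable members with infinite automorphism group were found in \cite[\S~5.9]{Book}. The only proof of the general case known to us is that of \cite{Malbon}. It applies Abban--Zhuang theory \cite{AbbanZhuang} twice: to blown-up quartic del Pezzo surfaces, and to the exceptional divisor of $\pi$. This requires the geometry of those surfaces, a bound on the normal bundle of $C_4$, and the integration of two-parameter Zariski decompositions. Divisors on $X$ itself are handled by Fujita's classification of divisorially stable threefolds. None of these is needed below. On the other hand, our argument is equivariant throughout, and does not recover the local estimates of $\delta$-invariants in \cite{Malbon}.
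\end{remark}

We derive Theorem~\ref{theorem:GIT} from two statements. The first is a coordinate-free substitute for the normal forms of \cite{Malbon}. The second is the main theorem of that paper, and its proof does not depend on the first.

\begin{classificationtheorem*}
Let $Q$ be a smooth quadric containing $C_4$.
\begin{enumerate}
\item If $Q$ is GIT-polystable, then $\Z_2\times\Z_2$ embeds in $\Aut(Q,C_4)$.
\item If not, then $Q_0=\lim_{t\to0}\lambda(t)Q$ is smooth and GIT-polystable for some one-parameter subgroup $\lambda$ of $\mathrm{PGL}_2(\C)$.
\end{enumerate}
\end{classificationtheorem*}

\begin{maintheorem*}
The threefold $X$ is K-polystable whenever $\Aut(Q,C_4)$ has a subgroup $G\cong\Z_2\times\Z_2$.
\end{maintheorem*}

\begin{proof}[Proof of Theorem~\ref{theorem:GIT}]
In case (1), apply the Main Theorem. In case (2), blowing up $C_4$ in the quadrics $\lambda(t)Q$ and $Q_0$ gives a test configuration for $X$ whose central fibre $X_0$ is smooth and, by case (1), K-polystable. Since K-semistability is open in families \cite{BLX}, $X$ is K-semistable. The Donaldson--Futaki invariant of this test configuration is a Futaki invariant of $X_0$, hence zero. So if $X$ were K-polystable, it would be isomorphic to $X_0$. By Corollary~\ref{corollary:orbit} below, $Q$ would then lie in the orbit of $Q_0$, and so be GIT-polystable.
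\end{proof}

\begin{remark}
\label{remark:credit}
To prove the Main Theorem we enlarge $G$ to a group $\Gamma=G\times\langle\sigma\rangle$ that has no fixed point on $X$ and satisfies $\Pic(X)^\Gamma=\Z K_X$. The involution $\sigma$ is not new. It appears for special members in \cite{CPS} and \cite[\S~5.9]{Book}, and in general in Malbon's later paper \cite{MalbonAut}, where its description by adjugate matrices is credited to Dolgachev. Abelian actions without fixed points are related to K-stability in \cite{NullA}.

Once $\Gamma$ is available, we can use a method designed for Picard rank one by Stibitz and Zhuang \cite{SZ}, \cite[\S~4]{ZhuangCI}, who built on \cite[Proposition 2.1]{Fujita}. The idea of bounding the product of the pseudoeffective and movable thresholds by an intersection number also has precedents, for example in \cite{AbbanZhuangSeshadri}. Our contribution is to show that these tools, applied along $\Gamma$-invariant curves, settle the whole problem.
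\end{remark}

The paper is organised as follows. Section~\ref{section:tools} contains the general tools, Section~\ref{section:properties} constructs $\Gamma$, and Section~\ref{section:classification} proves the Classification Theorem. Call a divisor on $X$ \emph{$\Gamma$-prime} if it is the reduced sum of one $\Gamma$-orbit of prime divisors. In Section~\ref{section:technical} we prove two estimates, in which $F$ is a prime divisor over $X$ whose centre is a $\Gamma$-invariant curve, and $A_X(F)$ is its log discrepancy.

\begin{technicallemma1*}
If $R\sim-kK_X$ is $\Gamma$-prime, then $\ord_F(R)\leqslant 2kA_X(F)$.
\end{technicallemma1*}

\begin{technicallemma2*}
If $R\sim-kK_X$ and $R'\sim-k'K_X$ are distinct $\Gamma$-prime divisors, then
$$\ord_F(R)\ord_F(R')\leqslant\tfrac74kk'A_X(F)^2.$$
\end{technicallemma2*}

The Main Theorem is deduced from these in Section~\ref{section:proof}.

\section{Corti's inequality \& the Stibitz--Zhuang estimate}
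\label{section:tools}

In this section $X$ is any smooth Fano threefold. Let $h\colon Y\to X$ be a birational morphism from a smooth projective threefold, and let $F\subset Y$ be a prime divisor. Put
$$
V(t)=\frac{\vol\big(h^*(-K_X)-tF\big)}{(-K_X)^3},\qquad S_X(F)=\int_0^\infty V(t)\,dt.
$$
The function $V$ is continuous. We quote two general theorems.

\begin{theorem}[{\cite[Corollary 4.14]{Zhuang}}]
\label{theorem:Zhuang}
Let $\Gamma\subset\Aut(X)$ be a finite group. If $A_X(F)>S_X(F)$ for every $\Gamma$-invariant prime divisor $F$ over $X$, then $X$ is K-polystable.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.1]{Corti}, in the form of \cite[Theorem 1.2]{dFEM}}]
\label{theorem:Corti}
Let $Z\subset X$ be an irreducible curve, and let $\mathfrak a$ be a proper ideal of finite colength in the two-dimensional local ring $\O_{X,Z}$. Then its Samuel multiplicity satisfies $e(\mathfrak a)\geqslant4/\lct(\mathfrak a)^2$.
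\end{theorem}

We also use the following standard property of volumes:
\begin{equation}
\label{equation:monotone}
\frac{1-V(t)}{t^3}\quad\text{is non-increasing for } t>0.
\end{equation}
To see it, let $\Delta\subset\R_{\geqslant0}^3$ be the Okounkov body of $h^*(-K_X)$ with first coordinate $\ord_F$. This convex body contains the origin, as $h^*(-K_X)$ is semiample. Moreover, $1-V(t)$ is the proportion of its volume that lies in $\Delta_t=\Delta\cap\{x_1\leqslant t\}$, by \cite[Theorem A]{LM} and \cite[Proposition 1.6]{KL}. For $0<s<t$, convexity gives $\frac st\Delta_t\subset\Delta_s$, and \eqref{equation:monotone} follows.

Now let $\Gamma\subset\Aut(X)$ be a finite group with $\Pic(X)^\Gamma=\Z K_X$, and assume that $\ord_F$ is $\Gamma$-invariant. Each $\Gamma$-prime divisor $R$ lies in $|-kK_X|$ for some integer $k\geqslant1$. We call $\ord_F(R)/k$ its \emph{slope}. The next lemma is an equivariant form of the estimate in \cite{SZ} and \cite[\S~4]{ZhuangCI}.

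\begin{lemma}
\label{lemma:SZ}
Let $\eta>0$.
\begin{enumerate}
\item If every $\Gamma$-prime divisor has slope at most $\eta$, then $S_X(F)\leqslant\frac34\eta$.
\item If $\eta$ is rational, one $\Gamma$-prime divisor $R$ has slope $\tau>\eta$, and all others have slope at most $\eta$, then $S_X(F)\leqslant\frac14(\tau+2\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w=V(\eta)$. By \eqref{equation:monotone} we have $V(t)\leqslant1-(1-w)t^3/\eta^3$ on $[0,\eta]$, so
\begin{equation}
\label{equation:head}
\int_0^\eta V(t)\,dt\leqslant\frac{(3+w)\eta}{4}.
\end{equation}
Averaging a divisor $D\in|-mK_X|$ over $\Gamma$ does not change $\ord_F(D)$, and produces a non-negative combination of $\Gamma$-prime divisors. Hence $\ord_F(D)/m$ is a convex combination of slopes. In case (1), it follows that $V$ vanishes on $[\eta,\infty)$, and \eqref{equation:head} gives the result.

In case (2), it follows that $V$ vanishes on $[\tau,\infty)$. Let $R\sim-kK_X$, and let $t=(1-\theta)\eta+\theta\tau$ with $\theta\in(0,1)$ rational. For $m$ sufficiently divisible, consider the linear system
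$$\mathcal M=\big\{D\in|-mK_X|\ :\ \ord_F(D)\geqslant mt\big\}.$$
It is $\Gamma$-invariant. So, if it is non-empty, its general member has the same multiplicity $c$ along all components of $R$. Averaging this member gives $mt\leqslant ck\tau+(m-ck)\eta$, that is, $c\geqslant\theta m/k$. We can therefore subtract $\frac{\theta m}{k}R$ from every member of $\mathcal M$. What remains is a member of $|-(1-\theta)mK_X|$ of order at least $(1-\theta)m\eta$ along $F$. Letting $m$ grow, we get
\begin{equation}
\label{equation:tail}
V(t)\leqslant(1-\theta)^3w,
\end{equation}
and by continuity this holds for all $\theta\in[0,1]$. Together with \eqref{equation:monotone}, it yields
$$
1-(1-\theta)^3w\leqslant1-V(t)\leqslant(1-w)\Big(1+\theta\,\frac{\tau-\eta}{\eta}\Big)^3.
$$
The outer terms agree at $\theta=0$. Comparing their derivatives there gives $\eta w\leqslant(1-w)(\tau-\eta)$, or equivalently $\tau w\leqslant\tau-\eta$. Finally, by \eqref{equation:head} and \eqref{equation:tail},
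\[
S_X(F)\leqslant\frac{(3+w)\eta}{4}+\frac{(\tau-\eta)w}{4}=\frac{3\eta+\tau w}{4}\leqslant\frac{\tau+2\eta}{4}.\qedhere
\]
\end{proof}

\section{Symmetries of smooth Fano threefolds of rank $2$ and degree $28$}
\label{section:properties}

We return to the blow-up $\pi\colon X\to Q$. Let $E$ be its exceptional divisor and $H$ the pullback of the hyperplane class, so that $\Pic(X)=\Z H\oplus\Z E$ and $-K_X\sim3H-E$.

Let $\P^5$ be the projective space of symmetric $3\times3$ matrices $A$. All rational normal quartics are projectively equivalent, so we may take $C_4$ to be the Veronese image of a conic:
$$
\P^4=\{\tr A=0\},\qquad C_4=\big\{[vv^T]\ :\ 0\neq v\in\C^3,\ v^Tv=0\big\}.
$$
Then $\Aut(\P^4,C_4)$ is $\mathrm{SO}_3(\C)\cong\mathrm{PGL}_2(\C)$, acting by conjugation.

The ideal of $C_4$ is generated by a six-dimensional space of quadrics. The six entries of the adjugate matrix $\adj A$ form a basis of this space. Indeed, they vanish on $C_4$, and setting the diagonal of $A$ to zero turns them, up to sign, into six distinct monomials. Thus
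\begin{equation}
\label{equation:Q}
Q=\big\{\tr A=\tr(N\adj A)=0\big\}
\end{equation}
for a symmetric matrix $N$, unique up to scale. The action of $\mathrm{SO}_3(\C)$ on quadrics corresponds to conjugation of $N$.

For the rest of this section, assume that $\Aut(Q,C_4)$ has a subgroup $G\cong\Z_2\times\Z_2$. All such subgroups of $\mathrm{PGL}_2(\C)$ are conjugate, so we take $G$ to be the group of diagonal matrices in $\mathrm{SO}_3(\C)$.

\begin{lemma}
\label{lemma:G}
The matrix $N$ is diagonal and invertible. Every $G$-fixed point of $Q$ is a diagonal matrix, and $Q$ contains no $G$-invariant line.
\end{lemma}

\begin{proof}
A symmetric matrix is an eigenvector for $G$ exactly when it is diagonal, or its only non-zero entries are one off-diagonal pair. If $N$ were of the second kind, then $Q$ would be defined by one $2\times2$ minor, a quadratic form of rank at most $4$. So $N=\diag(n_1,n_2,n_3)$, and the equation of $Q$ is
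\begin{equation}
\label{equation:diagonal}
q=n_1A_{23}^2+n_2A_{13}^2+n_3A_{12}^2,
\end{equation}
where $q$ involves only diagonal entries. As $Q$ is smooth, $n_1n_2n_3\neq0$, and $q$ does not vanish identically on the line $\Lambda\subset\P^4$ of diagonal matrices. Hence the three $G$-fixed points outside $\Lambda$ are not on $Q$. A $G$-invariant line in $Q$ would be spanned by two $G$-fixed points, because $G$ is abelian and acts linearly. It would thus equal $\Lambda$, which is not contained in $Q$.
\end{proof}

\begin{lemma}
\label{lemma:Gamma}
There is an involution $\sigma$ of $X$, commuting with $G$, such that $\Gamma=G\times\langle\sigma\rangle$ has the following properties:
\begin{enumerate}
\item $\Pic(X)^\Gamma=\Z K_X$;
\item $\Gamma$ fixes no point of $X$;
\item if $Z\subset X$ is a $\Gamma$-invariant irreducible curve, then $\pi(Z)$ is a curve of degree at least $2$, and $-K_X\cdot Z\geqslant4$.
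\end{enumerate}
\end{lemma}

\begin{proof}
Choose a diagonal matrix $T$ with $T^4=N$, put $M=T^2$, and substitute $A=TBT$. This only rescales the entries of $A$ and of $\adj A=(\det T)^2\,T^{-1}(\adj B)T^{-1}$, and it turns \eqref{equation:Q} into
$$
Q=\big\{\tr(MB)=\tr(M\adj B)=0\big\}.
$$
The entries of $\adj B$ generate the ideal of $C_4$, so $X$ is the closure of the graph of $[B]\mapsto[\adj B]$ on $Q$. A general point of $Q$ is an invertible matrix: equation \eqref{equation:diagonal} has a solution with zero diagonal and $\det A=2A_{12}A_{13}A_{23}\neq0$. Therefore
$$
X=\overline{\big\{([B],[B^{-1}])\ :\ \tr(MB)=\tr(MB^{-1})=0\big\}}\subset\P^5\times\P^5.
$$
Let $\sigma$ exchange the two factors. It preserves $X$, and commutes with $G$, which acts by conjugation on both factors.

(1) The class $H'=\sigma^*H$ equals $2H-E$. So $\sigma$ swaps the basis $H,H'$ of $\Pic(X)$, and $H+H'\sim-K_X$.

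(2) By Lemma~\ref{lemma:G}, a fixed point has the form $([B],[B])$ with $B$ diagonal. At every point of $X$ the product of the two matrices is scalar, so we can rescale $B$ to have $B^2=I$. The differential at $B$ of the local equation $\tr(MB^{-1})$ of $Q$ is then
$$\dot B\mapsto-\tr(MB^{-1}\dot BB^{-1})=-\tr(M\dot B).$$
It vanishes on the hyperplane $\P^4=\{\tr(M\dot B)=0\}$, which contradicts the smoothness of $Q$.

(3) We have $H\cdot Z=H'\cdot Z$, so $2H\cdot Z=-K_X\cdot Z>0$. Thus $\pi(Z)$ is a $G$-invariant curve. It is not a line by Lemma~\ref{lemma:G}, so $H\cdot Z\geqslant\deg\pi(Z)\geqslant2$.
\end{proof}

The following consequence is needed only for Theorem~\ref{theorem:GIT}.

\begin{corollary}[{cf. \cite{MalbonAut}}]
\label{corollary:orbit}
If the blow-up $X_1$ of a smooth quadric $Q_1$ along $C_4$ is isomorphic to $X$, then $Q_1$ lies in the $\mathrm{PGL}_2(\C)$-orbit of $Q$.
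\end{corollary}

\begin{proof}
The classes $H$ and $H'$ are nef and not ample, so they are the primitive generators of the nef cone of $X$. After composing with $\sigma$ if necessary, an isomorphism $X_1\to X$ therefore respects the pullbacks of the hyperplane class. It then descends to a projective transformation taking $(Q_1,C_4)$ to $(Q,C_4)$.
\end{proof}

\section{Proof of Classification Theorem}
\label{section:classification}

Let $Q\supset C_4$ be any smooth quadric, written as in \eqref{equation:Q}. By definition, $Q$ is GIT-polystable when the $\mathrm{SO}_3(\C)$-orbit of $N$ is closed. We show that this happens exactly when $N$ is diagonalisable, proving both assertions along the way.

Suppose that $N$ is diagonalisable. Its eigenspaces are mutually orthogonal, hence non-degenerate, so $N$ is $\mathrm{SO}_3(\C)$-conjugate to a diagonal matrix. In particular, its stabiliser contains $\Z_2\times\Z_2$. It also follows that the orbit of $N$ consists of all symmetric matrices that have the characteristic polynomial of $N$ and are annihilated by its minimal polynomial. This set is closed.

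Suppose that $N$ is not diagonalisable. Then it has an isotropic eigenvector $e_1$, since otherwise we could split off eigenvectors one at a time. Extend $e_1$ to a basis $e_1,e_2,e_3$ with antidiagonal Gram matrix. In this basis $N$ is upper triangular, because it preserves $\langle e_1\rangle$ and $e_1^\perp=\langle e_1,e_2\rangle$. In the same basis, $\lambda(t)=\diag(t,1,t^{-1})$ defines a one-parameter subgroup of $\mathrm{SO}_3(\C)$, and
$$N_0=\lim_{t\to0}\lambda(t)N\lambda(t)^{-1}$$
is diagonal. So the orbit of $N$ is not closed, while that of $N_0$ is. The discriminant of the quadric \eqref{equation:Q} is an $\mathrm{SO}_3(\C)$-invariant polynomial in $N$, so $N_0$ defines a smooth quadric. \qed

\section{Proof of the Technical lemmas}
\label{section:technical}

Let $\Gamma$ be as in Lemma~\ref{lemma:Gamma}, and let $F$ be a prime divisor over $X$ whose centre $Z$ is a $\Gamma$-invariant curve.

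\begin{proof}[Proof of Technical Lemma 1]
It suffices to show that $(X,\frac1{2k}R)$ is log canonical at the generic point of $Z$.

First let $Z\subset E$, so that $\pi(Z)=C_4$ by Lemma~\ref{lemma:Gamma}(3). If $E\subset R$, then $R=E+\sigma(E)$ is a sum of two smooth surfaces, and $\mult_ZR\leqslant2$. If $E\not\subset R$, then a general fibre $\ell$ of $E\to C_4$ meets $Z$ and is not contained in $R$, so $\mult_ZR\leqslant R\cdot\ell=k$. In both cases $\mult_Z(\frac1{2k}R)\leqslant1$, which implies log canonicity.

Now let $Z\not\subset E$, and suppose that the claim fails. Then $(Q,\frac1{2k}\pi_*R)$ is not log canonical along $\pi(Z)$. Let $\Sigma$ be a general hyperplane section of $Q$, and put $D=\frac1{2k}(\pi_*R)|_\Sigma$. By the restriction theorem for multiplier ideals \cite[Theorem 9.5.1]{Lazarsfeld}, the ideal $\mathcal J=\mathcal J(\Sigma,D)$ is non-trivial at every point of $\Sigma\cap\pi(Z)$. There are at least two such points, by Lemma~\ref{lemma:Gamma}(3). Since $(\pi_*R)|_\Sigma$ is reduced, the coefficients of $D$ are at most $\frac12$, so $\O_\Sigma/\mathcal J$ has finite support. Hence $h^0(\O_\Sigma/\mathcal J)\geqslant2$.

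However, $D$ has bidegree $(\frac32,\frac32)$ on $\Sigma\cong\P^1\times\P^1$, so $-(K_\Sigma+D)$ is ample. Nadel vanishing \cite[Theorem 9.4.8]{Lazarsfeld} gives $H^1(\Sigma,\mathcal J)=0$. Thus $h^0(\O_\Sigma/\mathcal J)\leqslant h^0(\O_\Sigma)=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Technical Lemma 2]
Put $p=\ord_F(R)$ and $p'=\ord_F(R')$. We may assume that both are positive. Let $f,g\in\O_{X,Z}$ be equations of $R,R'$. These divisors have no common component, so $R\cdot R'$ is an effective $1$-cycle, in which $Z$ has coefficient $i=\operatorname{length}\O_{X,Z}/(f,g)$. By Lemma~\ref{lemma:Gamma}(3),
$$4i\leqslant-K_X\cdot R\cdot R'=28kk'.$$
The ideal $\mathfrak a=(f^{p'},g^{p})$ has $e(\mathfrak a)=pp'i$. It also has $\ord_F(\mathfrak a)=pp'$, so $\lct(\mathfrak a)\leqslant A_X(F)/(pp')$. Theorem~\ref{theorem:Corti} now gives $pp'i\geqslant4(pp')^2/A_X(F)^2$, and therefore
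\[pp'\leqslant\tfrac14\,i\,A_X(F)^2\leqslant\tfrac74kk'A_X(F)^2.\qedhere\]
\end{proof}

\section{Proof of Main Theorem}
\label{section:proof}

Let $\Gamma$ be as in Lemma~\ref{lemma:Gamma}, let $F$ be a $\Gamma$-invariant prime divisor over $X$, and put $a=A_X(F)$. By Theorem~\ref{theorem:Zhuang}, we only have to prove that $S_X(F)<a$. The centre $Z$ of $F$ is $\Gamma$-invariant, so it is not a point by Lemma~\ref{lemma:Gamma}(2).

\medskip
\noindent\textbf{Case 1.} $Z$ is a surface.

Here $a=1$, and $Z\sim-kK_X$ for an integer $k\geqslant1$ by Lemma~\ref{lemma:Gamma}(1). So
$$S_X(F)=\int_0^{1/k}(1-kt)^3\,dt=\frac1{4k}<1.$$

\noindent\textbf{Case 2.} $Z$ is a curve, and every $\Gamma$-prime divisor has slope at most $\frac{\sqrt7}{2}a$.

By Lemma~\ref{lemma:SZ}(1),
$$\frac{S_X(F)}{a}\leqslant\frac{3\sqrt7}{8}=\sqrt{\frac{63}{64}}<1.$$

\noindent\textbf{Case 3.} $Z$ is a curve, and some $\Gamma$-prime divisor has slope $\tau=xa$ with $x>\frac{\sqrt7}{2}$.

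Technical Lemma 1 gives $x\leqslant2$. By Technical Lemma 2, every other $\Gamma$-prime divisor has slope at most the rational number $\eta=\frac{7a}{4x}$, which is less than $\tau$. Hence Lemma~\ref{lemma:SZ}(2) gives
$$
\frac{S_X(F)}{a}\leqslant\frac x4+\frac{7}{8x}.
$$
The right-hand side is convex in $x$. Its values at $x=\frac{\sqrt7}{2}$ and $x=2$ are $\frac{3\sqrt7}{8}$ and $\frac{15}{16}$, and both are less than $1$.

\medskip
In every case $S_X(F)<A_X(F)$, so $X$ is K-polystable. \qed

\end{document}
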